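\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thmnr}{Theorem}[section]
\newtheorem{lemnr}[thmnr]{Lemma}
\newtheorem{cornr}[thmnr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnnr}[thmnr]{Definition}
\newtheorem{rmknr}[thmnr]{Remark}
\newtheorem{exnr}[thmnr]{Example}

\begin{document}

\title{Strongly regular self-covers and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a self-cover of a finite CW complex $X$, of degree $>1$, all of
whose iterates are regular. A theorem of van Limbeek says that on $\pi_1(X)$,
the map $p$ comes from a linear endomorphism of a free abelian quotient. We
give a short elementary proof, which uses nothing about $X$ except that
$\pi_1(X)$ is finitely generated. The main step is a pigeonhole variant of a
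centralizer argument of Reid. It also shows that all iterates of a self-cover
are regular as soon as one explicit iterate is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Main result}
Let $X$ be a connected finite CW complex and $p:X\to X$ a covering map with
more than one sheet. The model case is the torus $T^n$, on which an integer
matrix $A$ with $\det A\neq 0$ defines a self-cover with $|\det A|$ sheets.
Since $\pi_1(T^n)$ is abelian, every iterate of this cover is regular.
Van Limbeek \cite{vL18} singled out this property.

\begin{dfnnr}
The self-cover $p$ is \emph{strongly regular} if each of $p,p^2,p^3,\dots$ is
a regular cover.
\end{dfnnr}

His main theorem \cite[Theorem 1.4]{vL18} says that, as far as the
fundamental group can detect, tori account for all such covers. Our purpose is
to give a simpler proof of it.

\begin{thmnr}[van Limbeek]
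\label{thm:main}
Suppose that $p$ is a strongly regular self-cover of a connected finite CW
complex $X$, of degree $1<d<\infty$, and write $\varphi$ for the induced
endomorphism of $\Gamma:=\pi_1(X)$. Then there are $n\geq 1$, an epimorphism
$q:\Gamma\to\bbZ^n$ and an integer $n\times n$ matrix $A$ such that
\begin{enumerate}[(i)]
\item $\varphi$ maps $\ker(q)$ isomorphically onto itself, and
\item $q\circ\varphi=A\circ q$ and $|\det A|=d$.
\end{enumerate}
One can take $\ker(q)=\bigcap_k\varphi^k(\Gamma)$.
\end{thmnr}

\begin{rmknr}
The degree is the number of sheets. The words ``determinant $d$'' in
\cite{vL18} are to be read up to sign, which is what is proved there. Indeed,
the self-cover $z\mapsto z^{-2}$ of the circle forces $A=(-2)$.
\end{rmknr}

As observed in \cite{vL18}, the theorem has the following consequences.

\begin{cornr}
\label{cor:top}
In the situation of Theorem \ref{thm:main}, we have $b_1(X)>0$, and there is a
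map $h:X\to T^n$ inducing $q$ for which $h\circ p$ is homotopic to $A\circ h$.
If moreover $\bigcap_k\varphi^k(\Gamma)=1$, then $\Gamma$ is free abelian.
\end{cornr}

The theorems of \cite{vL18} on principal torus bundles and K\"ahler manifolds
combine Theorem \ref{thm:main} with further geometric hypotheses and
arguments. We do not revisit them.

\subsection{Earlier work}
\label{sec:earlier}
The difficulty in Theorem \ref{thm:main} is to show that the deck groups
$\Gamma/\varphi^k(\Gamma)$ are abelian. In \cite{vL18} these are assembled
into a locally finite group acting freely on $X$. The ranks of its abelian
subgroups are bounded by theorems of Carlsson and Baumgartner on free actions.
Theorems of Shunkov and Kegel--Wehrfritz on the minimal condition then show
that the group is virtually abelian, and a last argument shows that it is
abelian.

Later van Limbeek \cite{vL21} treated the more general case of a descending
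chain of finite-index normal subgroups that are isomorphic to $\Gamma$ but
need not come from one endomorphism. That proof is algebraic and applies to
all finitely generated groups. It rests on Reid's structure theory for
endomorphisms of profinite groups \cite{Reid}, the work of Gl\"ockner--Willis
on contraction groups \cite{GW}, and Mal'cev completions. Related profinite
methods are applied to non-normal chains in \cite{HLvL}.

The closest precedent for our proof is a more elementary result of Reid
\cite[Proposition 2.8]{Reid}. Let $G$ be a profinite group with finitely many
open subgroups of each index, and suppose that every open subgroup contains a
normal subgroup of $G$ isomorphic to $G$. Reid shows that $G$ is abelian and
torsion-free. He lets $G$ act by conjugation on the quotient of such a copy by
a characteristic open subgroup. The kernel of this action has bounded index,
so it contains the copy, provided that the copy was chosen inside all open
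normal subgroups of at most that index. One can obtain Theorem \ref{thm:main}
by applying this result to $\varprojlim\Gamma/\varphi^k(\Gamma)$, although we
have not seen the deduction recorded.

The idea of showing that a deep copy of the group centralizes one of its own
finite quotients is thus Reid's. His choice of the copy is not available in
$\Gamma$ itself, because a finite-index subgroup need not contain any
$\varphi^k(\Gamma)$. Our observation is that it is enough to find two levels
of the tower on which $\Gamma$ acts in the same way. This removes the passage
to a profinite group, the characteristic subgroups, and the need for
arbitrarily small copies. What remains is a count of homomorphisms to a
symmetric group (Lemma \ref{lem:count}). The short final step, from abelian
deck groups to the quotient $\bbZ^n$, follows \cite[Section 3]{vL18} and is
included in full. None of the results just quoted is used below.

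\subsection{Finite towers}
Since no limit is taken, the proof also applies when only finitely many
iterates are known to be regular. As a by-product, strong regularity can be
tested on a single iterate.

\begin{thmnr}
\label{thm:finite}
Let $p$ be a self-cover of a connected finite CW complex $X$, of degree
$1<d<\infty$. Suppose that $\pi_1(X)$ is generated by $r$ elements and that
the torsion subgroup of $H_1(X;\bbZ)$ has order $t$. Choose an integer $k$
with $2^k>t$ and put
$$N:=k\left(1+\bigl((d^k)!\bigr)^r\right).$$
If $p^N$ is regular, then $p$ is strongly regular.
\end{thmnr}

No bound in terms of $r$ and $d$ alone is possible, even for closed
3-manifolds (Example \ref{ex:heis}).

\subsection{Outline of the paper}
Section \ref{sec:prelim} translates the hypotheses into group theory. Section
\ref{sec:deck} contains the whole proof of Theorem \ref{thm:main}, followed by
that of Corollary \ref{cor:top}. Theorem \ref{thm:finite}, which is not needed
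for either, is proved in Section \ref{sec:finite}.

\section{Preliminaries on self-covers}
\label{sec:prelim}

Let $p$ be a self-cover of finite degree $d$ of a connected finite CW complex
$X$. Then $\Gamma=\pi_1(X)$ is finitely generated, and we regard it as the
deck group of the universal cover $\widetilde X$. A lift
$\tilde p:\widetilde X\to\widetilde X$ of $p$ is a homeomorphism, and the map
induced by $p$ is the injective endomorphism
$$\varphi(\gamma)=\tilde p\,\gamma\,\tilde p^{-1}.$$
The choice of lift corresponds to the usual choice of a path between
basepoints, and any choice will do.

Put $\Gamma_k:=\varphi^k(\Gamma)$ for $k\geq 0$. The map $\tilde p^{\,k}$
descends to a homeomorphism $X\to\widetilde X/\Gamma_k$, which identifies
$p^k$ with the projection $\widetilde X/\Gamma_k\to\widetilde X/\Gamma$. Hence
$[\Gamma:\Gamma_k]=d^k$, and $p^k$ is regular exactly when $\Gamma_k$ is
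normal in $\Gamma$. In that case its deck group is $\Gamma/\Gamma_k$.

\section{The deck groups}
\label{sec:deck}

By Section \ref{sec:prelim}, Theorem \ref{thm:main} is a special case of the
following statement, with $q$ the quotient map $\Gamma\to\Lambda$.

\begin{thmnr}
\label{thm:group}
Let $\varphi$ be an injective endomorphism of a finitely generated group
$\Gamma$, with image of index $1<d<\infty$. Assume that every
$\Gamma_k:=\varphi^k(\Gamma)$ is normal in $\Gamma$, and put
$\Gamma_\infty:=\bigcap_k\Gamma_k$. Then
$\varphi(\Gamma_\infty)=\Gamma_\infty$, the group
$\Lambda:=\Gamma/\Gamma_\infty$ is isomorphic to $\bbZ^n$ for some $n\geq 1$,
and the endomorphism $A$ of $\Lambda$ induced by $\varphi$ has $|\det A|=d$.
\end{thmnr}

The main step does not involve $\varphi$.

\begin{lemnr}
\label{lem:count}
Let $\Gamma$ be a group generated by $r$ elements, and let
$H_0\supseteq H_1\supseteq\dots\supseteq H_m$ be normal subgroups of $\Gamma$
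whose factors $H_i/H_{i+1}$ all have the same finite order $D$. If
$m>(D!)^r$, then one of the factors is abelian.
\end{lemnr}

\begin{proof}
Number the elements of each factor from $1$ to $D$. For $0\leq i<m$, the
conjugation action of $\Gamma$ on $H_i/H_{i+1}$ is then a homomorphism
$\rho_i:\Gamma\to S_D$ that is trivial on $H_{i+1}$. There are at most
$(D!)^r$ homomorphisms $\Gamma\to S_D$, so $\rho_i=\rho_j$ for some $i<j$.
Since $H_j\subseteq H_{i+1}$, we get
$$\rho_j(H_j)=\rho_i(H_j)=1.$$
So $H_j$ acts trivially by conjugation on $H_j/H_{j+1}$, which means that this
factor is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
As $\varphi$ is injective, $\varphi^j$ induces an isomorphism
$\Gamma/\Gamma_k\cong\Gamma_j/\Gamma_{j+k}$ for all $j,k\geq 0$. In particular
$\Gamma/\Gamma_k$ has order $d^k$, and it is isomorphic to every factor of the
infinite chain
$$\Gamma\supseteq\Gamma_k\supseteq\Gamma_{2k}\supseteq\Gamma_{3k}
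\supseteq\cdots.$$
By Lemma \ref{lem:count}, it is abelian. This holds for every $k$, so
$[\Gamma,\Gamma]\subseteq\Gamma_\infty$, and $\Lambda$ is a finitely generated
abelian group.

Injectivity also gives $\varphi^{-1}(\Gamma_{k+1})=\Gamma_k$, and hence
$\varphi^{-1}(\Gamma_\infty)=\Gamma_\infty$. Thus $\varphi$ induces an
injective endomorphism $A$ of $\Lambda$. Because
$\Gamma_\infty\subseteq\varphi(\Gamma)$, the same identity gives
$\varphi(\Gamma_\infty)=\Gamma_\infty$.

The torsion subgroup of $\Lambda$ is finite, so the injective map $A$ permutes
it. It is therefore contained in
$$\bigcap_k A^k\Lambda=\bigcap_k\,(\Gamma_k/\Gamma_\infty)=0.$$
So $\Lambda\cong\bbZ^n$, and
$|\det A|=[\Lambda:A\Lambda]=[\Gamma:\Gamma_1]=d$. Finally $n\geq 1$, since
$d>1$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{proof}[Proof of Corollary \ref{cor:top}]
The epimorphism $q$ gives $b_1(X)\geq n\geq 1$. Since $T^n$ is a
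$K(\bbZ^n,1)$, homotopy classes of maps $X\to T^n$ correspond bijectively to
homomorphisms $\Gamma\to\bbZ^n$. Let $h$ correspond to $q$. Then $h\circ p$
and $A\circ h$ both correspond to $q\circ\varphi=A\circ q$. The last assertion
holds because $\ker(q)=\Gamma_\infty$.
\end{proof}

\begin{rmknr}
Finite generation cannot be omitted from Theorem \ref{thm:group}. For the
shift on $\Gamma=\bigoplus_{i\geq 1}S_3$, every $\Gamma_k$ is normal, but
$\Gamma/\Gamma_k\cong(S_3)^k$.
\end{rmknr}

\section{Finite towers of regular covers}
\label{sec:finite}

We keep the notation of Section \ref{sec:prelim}. The plan is to use Lemma
\ref{lem:count} to make one deck group abelian, and then to compare indices in
homology.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $0\leq j\leq N$. The isomorphism $\varphi^{N-j}:\Gamma\to\Gamma_{N-j}$
carries $\Gamma_j$ onto the normal subgroup $\Gamma_N$, so $\Gamma_j$ is
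normal in $\Gamma$. The chain
$\Gamma\supseteq\Gamma_k\supseteq\Gamma_{2k}\supseteq\dots\supseteq\Gamma_N$
has more than $((d^k)!)^r$ factors, each isomorphic to $\Gamma/\Gamma_k$. By
Lemma \ref{lem:count}, we have $[\Gamma,\Gamma]\subseteq\Gamma_k$.

Let $R\subseteq\Gamma$ be the preimage of the torsion subgroup of
$H_1(X;\bbZ)=\Gamma/[\Gamma,\Gamma]$. Then $[\Gamma,\Gamma]$ has index $t$ in
$R$, and $\varphi$ induces an endomorphism $B$ of the free abelian group
$\Gamma/R$. The image of $B$ has index $\delta:=[\Gamma:\Gamma_1R]$, which
divides $d$. Hence $|\det B|=\delta$, and $[\Gamma:\Gamma_jR]=\delta^j$ for
every $j\geq 0$. It follows that
\begin{equation}
\label{eq:index}
[R:R\cap\Gamma_j]=[\Gamma_jR:\Gamma_j]=(d/\delta)^j.
\end{equation}
For $j=k$ the left side is at most $t<2^k$, so the positive integer $d/\delta$
equals $1$. Now \eqref{eq:index} shows that every $\Gamma_j$ contains $R$, and
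hence contains $[\Gamma,\Gamma]$. Thus every $\Gamma_j$ is normal.
\end{proof}

\begin{exnr}
\label{ex:heis}
Fix $m\geq 1$, and let $G$ be the Heisenberg group, written as $\bbR^3$ with
the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+2^m ab').$$
The integer points form a cocompact lattice $\Gamma$ generated by three
elements. The automorphism $\varphi(a,b,c)=(2a,b,2c)$ induces a self-cover $p$
of $G/\Gamma$ of degree $4$, and
$$\Gamma_j=2^j\bbZ\times\bbZ\times 2^j\bbZ.$$
The group $[\Gamma,\Gamma]$ is generated by $(0,0,2^m)$, which is the
commutator of $(1,0,0)$ with the element $(0,1,0)$ of $\Gamma_j$. So
$\Gamma_j$ is normal if and only if it contains $(0,0,2^m)$. Therefore $p^j$
is regular exactly when $j\leq m$. Here $r=3$, $d=4$ and $t=2^m$, so the
dependence on $t$ in Theorem \ref{thm:finite} cannot be removed.
\end{exnr}

\end{document}
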